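\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\sob{W^{1,p}_{0}(\Omega)}
\def\T{\mathcal{T}}

\begin{document}

\title[Singular equations with degenerate coercivity]{Singular elliptic equations with degenerate coercivity: a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Durastanti and Oliva on the existence of entropy solutions to Dirichlet problems modelled on
\[
-\operatorname{div}\left(\frac{|\nabla u|^{p-2}\nabla u}{(1+u)^{\theta(p-1)}}\right)=h(u)f\quad\text{in }\Omega,
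\]
where $f\ge 0$ is integrable and $h(0)$ may be infinite. The proof requires only weak convergence of the truncations, and it does not treat separately the region where the solution is small. Its main lemma also yields their uniqueness theorem, with no restriction on $\theta$ and no summability of $f$ beyond $L^1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about existence and uniqueness for the problem
\begin{equation}\label{pb}
\begin{cases}
-\operatorname{div}(a(x,u,\nabla u))=h(u)f & \text{in }\Omega,\\
u\ge 0 & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
in a bounded open set $\Omega\subset\R^N$, with $0\le f\in L^1(\Omega)$. The field $a(x,s,\xi)$ is of Leray--Lions type, but its coercivity constant may decay like $(1+s)^{-\theta(p-1)}$. The function $h\ge0$ is continuous, of order at most $s^{-\gamma_1}$ at the origin and at most $s^{-\gamma_2}$ at infinity. Thus the operator loses control of the solution where this is large, and the source may be infinite where it vanishes.

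\medskip

For coercive operators, the study of singular sources goes back to \cite{crt,lm}. Integrable data are treated in \cite{bo}, and nonlinear operators with a general $h$ in \cite{ddo}. The survey \cite{op} presents these results and the truncation methods behind them.

\smallskip

For degenerate coercivity and $h\equiv1$, existence is studied in \cite{abfo} and uniqueness in \cite{por}. The two difficulties appear together in \cite{croce}, for $p=2$, a field linear in $\xi$ and $h(s)=s^{-\gamma}$.

\smallskip

The general problem \eqref{pb} was solved by Durastanti and Oliva \cite{do}. Their main theorem gives an entropy solution when $\gamma_1\le1$ and $\theta\le 1+\frac{\gamma_2}{p-1}$, and we know of no other proof in this generality. They show in turn that the approximate solutions are a Cauchy sequence in measure, that their gradients converge almost everywhere (by the method of \cite{bm}), that the sources do not concentrate where the solutions are small, and that the truncations converge strongly (by a lemma of \cite{bmp}). They then pass to the limit, splitting the source according to the size of the solution. They also prove uniqueness for decreasing $h$ and positive $f$, under a summability condition on $f$, by means of a regularity theory for entropy solutions.

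\medskip

Here we prove both theorems without these intermediate results. A single test function gives an almost everywhere limit $u$ of the approximate solutions $u_n$. After that, the proof rests on two observations.

The first is that the singularity is harmless for \emph{nonnegative} $\varphi$, because
\[
h(u_n)f\,T_k(u_n-\varphi)\le h(u_n)f\,T_k(u_n)\le C_kf,
\]
where $T_k$ is the truncation at height $k$. Monotonicity, weak convergence and Fatou's lemma therefore give
\begin{equation}\label{mintro}
\int_\Omega a(x,u,\nabla\varphi)\cdot\nabla T_k(u-\varphi)\le\int_\Omega h(u)f\,T_k(u-\varphi)\qquad\text{for }\varphi\ge0.
\end{equation}

The second is that nonnegative $\varphi$ are enough. Given $w$ of arbitrary sign, we take as $\varphi$ the projection of $u-tw$ onto the interval $[0,l]$ and let $t\to0$. The sets where the projection acts contribute nothing to the left-hand side, since $a(x,s,0)=0$, and the cut at zero has the favourable sign on the right-hand side. We find that $T_l(u)$ solves the equation up to an explicit error, which vanishes as $l\to\infty$. One choice of $w$ then gives existence and another gives uniqueness.

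\medskip

Several ingredients are borrowed. The use of Minty's argument to construct entropy solutions without convergence of the gradients is due to Boccardo and Orsina \cite{bominty} (see also \cite{b02}), for sources independent of $u$; this is the closest precedent for our method. Testing with the positive part of a perturbation of $u$ is a standard device in the variational theory of singular equations, see \cite{swl,sz} and, recently, \cite{eov}. Our a priori estimate combines the weight $(1+s)^{\gamma_2}$ of \cite{do} with a logarithmic estimate of the kind found in \cite[Section 3]{bcg}. Equations for the truncations of a solution appear in \cite{dmop}. The test function in the uniqueness proof is classical \cite{artola,bgm} and is also used in \cite{do}. Applying it to truncations in order to allow locally Lipschitz coefficients is an idea from the theory of renormalized solutions, see \cite{bmr} and the related result in \cite{bcg}. Our contribution is the reduction of the singular problem to \eqref{mintro}, together with Lemma \ref{key}, which serves both theorems.

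\medskip

Section \ref{s2} lists the standard tools we use, and Section \ref{s3} contains the assumptions and the statements. Existence is proved in Section \ref{s4} and uniqueness in Section \ref{s5}. Section \ref{s6} records some by-products.

\section{Notations and preliminaries}\label{s2}

Throughout, $\Omega\subset\R^N$ is open and bounded, $1<p<\infty$ and $p'=\frac p{p-1}$. We write $s^\pm=\max(\pm s,0)$ and $T_k(s)=\max(-k,\min(s,k))$, and we agree that $0\cdot\infty=0$. We set
\[
X:=\sob\cap L^\infty(\Omega).
\]
This space contains an everywhere positive function, namely $d:=\operatorname{dist}(\cdot,\partial\Omega)$.

We use freely the chain rule in $\sob$ and the fact that the gradient of a Sobolev function vanishes almost everywhere on each level set. In particular, two Sobolev functions have the same gradient almost everywhere on the set where they agree. We also recall that a bounded sequence in $\sob$ which converges almost everywhere converges weakly to the same limit.

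Let $\T$ be the set of measurable, almost everywhere finite functions $u\ge0$ such that $T_k(u)\in\sob$ for all $k>0$. As in \cite{bbggpv}, the gradient of $u\in\T$ is defined by $\nabla u=\nabla T_k(u)$ on $\{u<k\}$. If $u\in\T$, $\varphi\in X$ and $M\ge k+\|\varphi\|_\infty$, then
\begin{equation}\label{trunc}
T_k(u-\varphi)=T_k(T_M(u)-\varphi)\in X,\qquad
\nabla T_k(u-\varphi)=(\nabla u-\nabla\varphi)\chi_{\{|u-\varphi|<k\}},
\end{equation}
and this gradient vanishes outside $\{u<M\}$.

The only existence result we quote is the classical one for coercive operators with bounded data, which is also the starting point of \cite{do}.

\begin{theorem}[Leray--Lions \cite{ll}]\label{LL}
Let $A:\Omega\times\R\times\R^N\to\R^N$ be a Carath\'eodory function which satisfies the growth and monotonicity conditions \eqref{a2} and \eqref{a3} below, and $A(x,s,\xi)\cdot\xi\ge\nu|\xi|^p$ for some $\nu>0$. Let $F:\Omega\times\R\to\R$ be a bounded Carath\'eodory function. Then there is $v\in\sob$ such that
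\[
\int_\Omega A(x,v,\nabla v)\cdot\nabla w=\int_\Omega F(x,v)w\qquad\text{for all }w\in\sob.
\]
\end{theorem}

\section{Basic assumptions and main results}\label{s3}

Our assumptions are those of \cite{do}, except that $p<N$ is not required. The field $a:\Omega\times\R\times\R^N\to\R^N$ is a Carath\'eodory function. There are $\alpha,\beta>0$, $\theta\ge0$ and $0\le\ell\in L^{p'}(\Omega)$ such that, for almost every $x$, all $s$ and all $\xi\ne\xi'$,
\begin{align}
&a(x,s,\xi)\cdot\xi\ge\frac{\alpha|\xi|^p}{(1+|s|)^{\theta(p-1)}},\label{a1}\\
&|a(x,s,\xi)|\le\beta\left(\ell(x)+|s|^{p-1}+|\xi|^{p-1}\right),\label{a2}\\
&(a(x,s,\xi)-a(x,s,\xi'))\cdot(\xi-\xi')>0.\label{a3}
\end{align}
By \eqref{a1}, $a(x,s,t\xi)\cdot\xi\ge0$ for all $t>0$ and all $\xi$. Letting $t\to0$ we get
\begin{equation}\label{a0}
a(x,s,0)=0.
\end{equation}
The function $h$ is continuous from $[0,\infty)$ to $[0,\infty]$ and finite on $(0,\infty)$. For existence we also ask that, for some $\gamma_1,\gamma_2\ge0$, $c_1,c_2>0$ and $0<s_1<s_2$,
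\begin{equation}\label{h}
h(s)\le c_1s^{-\gamma_1}\quad\text{for }0<s\le s_1,\qquad
h(s)\le c_2s^{-\gamma_2}\quad\text{for }s\ge s_2.
\end{equation}

\begin{defin}\label{defent}
A function $u\in\T$ is an \emph{entropy solution} to \eqref{pb} if, for all $k>0$ and $\varphi\in X$, one has $h(u)f\,T_k(u-\varphi)\in L^1(\Omega)$ and
\begin{equation}\label{ent}
\int_\Omega a(x,u,\nabla u)\cdot\nabla T_k(u-\varphi)\le\int_\Omega h(u)f\,T_k(u-\varphi).
\end{equation}
\end{defin}

The definition in \cite{do} also lists the condition $a(x,T_k(u),\nabla T_k(u))\in L^{p'}(\Omega)^N$, which holds for every $u\in\T$ by \eqref{a2}. The following is \cite[Theorem 3.3]{do}, in the numbering of the arXiv version.

\begin{theorem}\label{exist}
Let $a$ satisfy \eqref{a1}--\eqref{a3}, let $h$ satisfy \eqref{h} with $\gamma_1\le1$, and suppose that
\begin{equation}\label{theta}
0\le\theta\le1+\frac{\gamma_2}{p-1}.
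\end{equation}
Then \eqref{pb} has an entropy solution for every nonnegative $f\in L^1(\Omega)$.
\end{theorem}

For uniqueness we need $a$ to be locally Lipschitz in $s$: for each $l>0$ there is $K_l>0$ such that, for almost every $x$ and all $\xi$,
\begin{equation}\label{lip}
|a(x,s,\xi)-a(x,s',\xi)|\le K_l\left(\ell(x)+|\xi|^{p-1}\right)|s-s'|\qquad\text{for }s,s'\in[0,l].
\end{equation}

\begin{theorem}\label{unique}
Let $a$ satisfy \eqref{a1}--\eqref{a3}, with any $\theta\ge0$, and \eqref{lip}. If $h$ is strictly decreasing and $f\in L^1(\Omega)$ is positive almost everywhere, then \eqref{pb} has at most one entropy solution.
\end{theorem}

\begin{corollary}
If the assumptions of Theorems \ref{exist} and \ref{unique} all hold, then \eqref{pb} has exactly one entropy solution.
\end{corollary}

\begin{remark}
Theorem \ref{unique} contains the three assertions of \cite[Theorem 3.5]{do}. There $a(x,s,\xi)=b(s)\tilde a(x,\xi)$, with $b$ bounded and Lipschitz and $|\tilde a(x,\xi)|\le\beta(\ell(x)+|\xi|^{p-1})$, so \eqref{lip} holds. When $\theta>\frac{\gamma_2}{p-1}$, that theorem also requires $f\in L^m(\Omega)$ with $m>1$, together with either a summability condition on the solutions, or \eqref{theta} and a lower bound on $m$. None of these is needed here.
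\end{remark}

\section{Existence of entropy solutions}\label{s4}

Let the assumptions of Theorem \ref{exist} hold. Theorem \ref{LL}, applied to $a(x,T_n(s),\xi)$ and $\min(n,h(s^+)f(x))$, gives $u_n\in\sob$ such that
\begin{equation}\label{approx}
\int_\Omega a(x,T_n(u_n),\nabla u_n)\cdot\nabla w=\int_\Omega g_nw\qquad\text{for all }w\in\sob,
\end{equation}
where $g_n:=\min(n,h(u_n^+)f)$. Since $g_n\ge0$, the choice $w=-u_n^-$ and \eqref{a1} show that $u_n\ge0$.

\medskip

All the compactness we need comes from one estimate.

\begin{lemma}\label{compact}
There are $u\in\T$ and a subsequence, still denoted by $u_n$, such that $u_n\to u$ almost everywhere and $T_k(u_n)$ is bounded in $\sob$ for each $k>0$.
\end{lemma}

\begin{proof}
For $s\ge0$ put
\[
\lambda(s)=1+\log(1+s),\qquad L(s)=\log\lambda(s),\qquad
\psi(s)=(1+s)^{\gamma_2}\left(1-\lambda(s)^{1-p}\right).
\]
The function $\psi$ is smooth and increasing, with $\psi(0)=0$ and $\psi(s)\le(1+s)^{\gamma_2}$. Hence \eqref{h} and $\gamma_1\le1$ give $h\psi\le C$ on $[0,\infty)$. Moreover, by \eqref{theta},
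\[
\frac{\psi'(s)}{(1+s)^{\theta(p-1)}}\ge\frac{p-1}{(1+s)^{\theta(p-1)+1-\gamma_2}\lambda(s)^p}
\ge\frac{p-1}{(1+s)^p\lambda(s)^p}=(p-1)L'(s)^p.
\]
Let $v_n=T_n(u_n)$. Taking $w=\psi(v_n)$ in \eqref{approx} and using \eqref{a1}, we obtain
\begin{equation}\label{estimate}
\alpha(p-1)\int_\Omega|\nabla L(v_n)|^p\le\int_\Omega h(u_n)\psi(u_n)f\le C\|f\|_{L^1(\Omega)}.
\end{equation}
By Rellich's theorem, a subsequence of $L(v_n)$ has a finite limit almost everywhere. As $L$ is a homeomorphism of $[0,\infty)$, also $v_n$ has a finite limit $u\ge0$ almost everywhere. For almost every $x$ we then have $v_n(x)<n$ for large $n$, so that $u_n(x)=v_n(x)\to u(x)$.

Finally, $L'\ge L'(k)>0$ on $[0,k]$. Thus \eqref{estimate} bounds $T_k(u_n)$ in $\sob$ for $n\ge k$, and it follows that $T_k(u)\in\sob$.
\end{proof}

Next we pass to the limit, for nonnegative $\varphi$ only and with $\nabla\varphi$ in place of $\nabla u$ inside the operator.

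\begin{lemma}\label{limit}
For all $k>0$ and all $0\le\varphi\in X$, the function $u$ of Lemma \ref{compact} satisfies
\begin{equation}\label{minty}
\begin{gathered}
h(u)f\,T_k(u-\varphi)\in L^1(\Omega),\\
\int_\Omega a(x,u,\nabla\varphi)\cdot\nabla T_k(u-\varphi)\le\int_\Omega h(u)f\,T_k(u-\varphi).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $M=k+\|\varphi\|_\infty$, $n\ge M$ and $w_n=T_k(u_n-\varphi)$. By \eqref{trunc}, where $\nabla w_n\ne0$ we have $u_n<M$ and $\nabla w_n=\nabla u_n-\nabla\varphi$. So \eqref{a3} and \eqref{approx} give
\[
\int_\Omega a(x,T_M(u_n),\nabla\varphi)\cdot\nabla w_n\le\int_\Omega g_nw_n.
\]
By \eqref{trunc} and Lemma \ref{compact}, $w_n\to T_k(u-\varphi)$ almost everywhere and weakly in $\sob$. By \eqref{a2} and dominated convergence, $a(x,T_M(u_n),\nabla\varphi)\to a(x,T_M(u),\nabla\varphi)$ in $L^{p'}(\Omega)^N$. Hence the left-hand side converges. On the right-hand side, $\varphi\ge0$ and \eqref{h} with $\gamma_1\le1$ yield
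\[
g_nw_n\le h(u_n)T_k(u_n)f\le C_kf,
\]
with $C_k$ independent of $n$. Fatou's lemma, applied to $C_kf-g_nw_n$, now gives
\begin{equation}\label{fatou}
\int_\Omega a(x,u,\nabla\varphi)\cdot\nabla T_k(u-\varphi)\le\int_\Omega Z,\qquad Z:=\limsup_{n\to\infty}g_nw_n.
\end{equation}
Since $Z\le C_kf$ and the left-hand side is finite, $Z\in L^1(\Omega)$.

It remains to identify $Z$. By the continuity of $h$, we have $g_n\to h(u)f$ in $[0,\infty]$ almost everywhere. Almost everywhere on the set $\{h(u)f=\infty\}$ we have $u=0$, so the particular choice $\varphi=d>0$ gives $Z=-\infty$ there. This set is therefore null. Consequently $Z=h(u)f\,T_k(u-\varphi)$ almost everywhere for every $0\le\varphi\in X$, and \eqref{fatou} is \eqref{minty}.
\end{proof}

The last lemma recovers the equation from \eqref{minty}. It makes no reference to the approximation, and we state it under its own assumptions because it will be used again for uniqueness.

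\begin{lemma}\label{key}
Let $a$ satisfy \eqref{a2} and \eqref{a0}, let $h$ be bounded on $[1,\infty)$ and let $0\le f\in L^1(\Omega)$. Suppose that $u\in\T$ satisfies \eqref{minty} for all $k>0$ and all $0\le\varphi\in X$. Then, for all $w\in X$ and $l\ge2$, one has $h(u)fw\in L^1(\Omega)$ and
\begin{equation}\label{eqtrunc}
\left|\int_\Omega a(x,T_l(u),\nabla T_l(u))\cdot\nabla w-\int_\Omega h(u)fw\right|\le2\|w\|_\infty\int_{\{u\ge l\}}h(u)f.
\end{equation}
The last integral tends to zero as $l\to\infty$.
\end{lemma}

\begin{proof}
Write $g=h(u)f$. This function is integrable on $\{u\ge1\}$ and $u$ is finite almost everywhere, which proves the last assertion. By homogeneity we may assume $\|w\|_\infty=1$. On $\{u<1\}$ we have $|w|=T_1(u)-T_1(u-|w|)$, so \eqref{minty} with $\varphi=0$ and $\varphi=|w|$ shows that $gw$ is integrable there as well.

For $0<t<1$ we apply \eqref{minty} with
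\[
k=t,\qquad\varphi=\big(T_l(u-tw)\big)^+,
\]
which belongs to $X$ by \eqref{trunc}. Let $E_t=\{0<u-tw<l\}$. Almost everywhere outside $E_t$ we have $\nabla\varphi=0$, hence $a(x,u,\nabla\varphi)=0$. On $E_t$ we have $\varphi=u-tw$ and $T_t(u-\varphi)=tw$. Thus the left-hand side of the inequality in \eqref{minty} equals
\[
t\int_{E_t}a(x,u,\nabla u-t\nabla w)\cdot\nabla w.
\]
For the right-hand side there are two cases. Where $u-tw\le l$ we have $\varphi\ge u-tw$, so $T_t(u-\varphi)\le tw$. Elsewhere $u>l-t$, and $T_t(u-\varphi)\le t\le tw+2t$. Since $g\ge0$, dividing by $t$ we arrive at
\begin{equation}\label{quotient}
\int_\Omega\chi_{E_t}\,a(x,u,\nabla u-t\nabla w)\cdot\nabla w\le\int_\Omega gw+2\int_{\{u>l-t\}}g.
\end{equation}

Now let $t\to0$. Then $\chi_{E_t}\to1$ on $\{0<u<l\}$ and $\chi_{E_t}\to0$ on $\{u>l\}$. On $\{u=0\}\cup\{u=l\}$ we have $\nabla u=0$ almost everywhere, so $a(x,u,\nabla u-t\nabla w)\to0$ by \eqref{a0}. In every case the integrand on the left of \eqref{quotient} tends to $a(x,T_l(u),\nabla T_l(u))\cdot\nabla w$. Because $E_t\subset\{u<l+1\}$, it is dominated by
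\[
\beta\Big(\ell+(l+1)^{p-1}+\big(|\nabla T_{l+1}(u)|+|\nabla w|\big)^{p-1}\Big)|\nabla w|\in L^1(\Omega).
\]
Therefore
\[
\int_\Omega a(x,T_l(u),\nabla T_l(u))\cdot\nabla w\le\int_\Omega gw+2\int_{\{u\ge l\}}g.
\]
The same inequality for $-w$ completes the proof of \eqref{eqtrunc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $u\in\T$ be given by Lemma \ref{compact}. By Lemma \ref{limit} we may apply Lemma \ref{key} to it. Given $k>0$ and $\varphi\in X$ of any sign, take $w=T_k(u-\varphi)\in X$. Then $h(u)f\,T_k(u-\varphi)\in L^1(\Omega)$. For $l\ge k+\|\varphi\|_\infty$ the gradient of $w$ vanishes outside $\{u<l\}$, so the first integral in \eqref{eqtrunc} is the left-hand side of \eqref{ent}. Letting $l\to\infty$ we obtain \eqref{ent}, with equality.
\end{proof}

\section{Uniqueness of entropy solutions}\label{s5}

Lemma \ref{key} lets us compare the truncations of two solutions at a fixed height, where the degeneracy of the operator plays no role.

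\begin{proof}[Proof of Theorem \ref{unique}]
Let $u_1,u_2$ be entropy solutions and let $g_i=h(u_i)f$. By \eqref{trunc} and \eqref{a3}, every entropy solution satisfies \eqref{minty}. Also, $h\le h(1)$ on $[1,\infty)$. Thus Lemma \ref{key} applies to both solutions. In particular $g_id\in L^1(\Omega)$, so $g_i$ is finite almost everywhere, and
\[
\rho_l:=2\int_{\{u_1\ge l\}}g_1+2\int_{\{u_2\ge l\}}g_2\to0\qquad\text{as }l\to\infty.
\]
Fix $l\ge2$. Put $v_i=T_l(u_i)$ and $w_\varepsilon=\frac1\varepsilon T_\varepsilon(v_1-v_2)$, so that $w_\varepsilon\in X$ and $|w_\varepsilon|\le1$. Since $h$ decreases, $(g_2-g_1)w_\varepsilon=|g_1-g_2||w_\varepsilon|$. Using \eqref{eqtrunc} for $u_1$ and $u_2$, then \eqref{a3}, and then \eqref{lip}, we find
\begin{align*}
\int_\Omega|g_1-g_2||w_\varepsilon|
&\le\rho_l+\int_\Omega\big(a(x,v_2,\nabla v_2)-a(x,v_1,\nabla v_1)\big)\cdot\nabla w_\varepsilon\\
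&\le\rho_l+\int_\Omega\big(a(x,v_2,\nabla v_2)-a(x,v_1,\nabla v_2)\big)\cdot\nabla w_\varepsilon\\
&\le\rho_l+K_l\int_{\{0<|v_1-v_2|<\varepsilon\}}\big(\ell+|\nabla v_2|^{p-1}\big)|\nabla(v_1-v_2)|.
\end{align*}
As $\varepsilon\to0$ the last integral vanishes, because its integrand is a fixed function in $L^1(\Omega)$ and its domain decreases to the empty set. By Fatou's lemma,
\[
\int_{\{T_l(u_1)\ne T_l(u_2)\}}|g_1-g_2|\le\rho_l.
\]
As $l\to\infty$ the domain of integration increases to $\{u_1\ne u_2\}$, so $g_1=g_2$ almost everywhere on this set. Since $f>0$ and $h$ is injective, the set is null.
\end{proof}

\section{Concluding remarks}\label{s6}

\subsection{Operators which are not strictly monotone}
The strict inequality in \eqref{a3} was used only to apply Theorem \ref{LL}, and both theorems remain true with $\ge$ in its place. It suffices to add $\frac1n|\xi|^{p-2}\xi$ to the field in \eqref{approx}. The proof of Lemma \ref{compact} is unchanged, and in Lemma \ref{limit} the extra term $\frac1n\int_\Omega|\nabla\varphi|^{p-2}\nabla\varphi\cdot\nabla w_n$ tends to zero.

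\subsection{Distributional and renormalized formulations}
Under \eqref{a1}--\eqref{a3} and \eqref{h}, every entropy solution satisfies \eqref{eqtrunc}, and the other forms of the equation considered in \cite[Sections 6 and 7]{do} follow by letting $l\to\infty$. The choice $w=S(u)\varphi$, with $\varphi\in X$ and $S$ Lipschitz with compact support, gives the renormalized equation. If $a(x,u,\nabla u)$ is locally integrable, the choice $w\in C^1_c(\Omega)$ gives the equation in the sense of distributions, since $a(x,T_l(u),\nabla T_l(u))=a(x,u,\nabla u)\chi_{\{u<l\}}$.

\subsection{Results which are bypassed}
The strong convergence of $T_k(u_n)$ and the summability of entropy solutions, established in \cite[Lemma 4.3 and Section 5]{do}, are of independent interest. Our argument neither uses nor reproves them.

\end{document}
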